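\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\co}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mat}[4]{\begin{psmallmatrix} #1 & #2 \\ #3 & #4 \end{psmallmatrix}}

\title[The strong Gelfand pair $(\GL_2(R),\B(R))$]{On the strong Gelfand property of the Borel subgroup of $\GL_2$ over principal ideal local rings of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finite principal ideal local ring, and let $\B(R)$ be the group of upper triangular matrices in $\GL_2(R)$. Gupta and Singla proved that $(\GL_2(R),\B(R))$ is a strong Gelfand pair when the residue characteristic is odd. We give a short proof based on transposition and one identity between $2\times 2$ matrices. It uses no construction of the irreducible representations of $\GL_2(R)$, and it is valid in every residue characteristic.
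\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\co$ be the valuation ring of a non-archimedean local field, and let $\co_\ell$ be its quotient of length $\ell\geq 1$. The smooth irreducible representations of the compact group $\GL_2(\co)$ all come from the finite groups $\GL_2(\co_\ell)$. This article concerns their restriction to the subgroup of upper triangular matrices. We work over an arbitrary finite commutative principal ideal local ring $R$, of which $\co_\ell$ is the basic example. The residue characteristic $p$ may be any prime.

A finite group $G$ and a subgroup $L$ form a \emph{strong Gelfand pair} if
\[
\dim \Hom_L(W,V)\leq 1
\]
for all irreducible complex representations $W$ of $L$ and $V$ of $G$. By Frobenius reciprocity, this says that each $\ind_L^G W$ is multiplicity-free. Write $\B(R)$ for the upper triangular Borel subgroup of $\GL_2(R)$. The following result is due to Gupta and Singla \cite[Theorem~1.1]{GS} for $R=\co_\ell$ with $p$ odd.

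\begin{thm}\label{thm:main}
For every finite commutative principal ideal local ring $R$, the groups $\GL_2(R)$ and $\B(R)$ form a strong Gelfand pair.
\end{thm}

The group $\B(R)$ is the direct product of the scalar matrices and the mirabolic subgroup $\mathbf P_2(R)=\{\mat{*}{*}{0}{1}\}$. Scalar matrices act on an irreducible representation by scalars, so \cite[Corollary~1.2]{GS} follows in the same generality.

\begin{corollary}\label{cor:mirabolic}
Every irreducible representation of $\GL_2(R)$ restricts to $\mathbf P_2(R)$ without multiplicity.
\end{corollary}

Over a finite field these statements are classical; see \cite[Section~13]{Zel}. Over $\co_\ell$, the case of one-dimensional $W$ goes back to Casselman \cite{Cas}. The case in which $W$ contains a non-degenerate character of the unipotent subgroup is covered by the multiplicity one theorem of Patel and Singla \cite{PS}. The only earlier proof of the general case known to us is the one in \cite{GS}. It removes the non-regular representations by induction on $\ell$ and then works with explicit constructions of the regular ones. The cuspidal, split semisimple and split non-semisimple types are treated separately, and the last type is divided further according to the parity of $\ell$ and the conductor of a character. That analysis also gives multiplicities in the degenerate Gelfand--Graev modules, which we do not consider here.

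Our proof of Theorem~\ref{thm:main}, given in Section~\ref{sec:proof}, treats all representations at once. As in \cite[Section~4]{GS}, we first replace $W$ by a character $\theta$ of a smaller group $H$. The natural tool would then be Gelfand's trick with the anti-involution $\mat abcd\mapsto\mat dbca$, which is how one proves uniqueness of Whittaker models over a field. However, this map need not preserve $\theta$. We therefore use the two-subgroup criterion of Gelfand and Kazhdan \cite{GK}, applied to $H$ and its transpose $H^\top$. This criterion is a standard source of multiplicity one theorems; for instance, Aizenbud and Gourevitch \cite{AG} adapted it to Jacquet modules over finite and local fields. What we add is Lemma~\ref{lem:symmetric}: every double coset $H^\top gH$ that supports an equivariant function contains a symmetric matrix. The lemma follows from the identity \eqref{eq:identity}.

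Apart from elementary character theory, the argument is self-contained. The two known facts that it needs are proved in Section~\ref{sec:preliminaries}.

\section{Preliminaries}\label{sec:preliminaries}

Let $\fp$ be the maximal ideal of $R$ and let $\ell$ be the length of $R$. The ideals of $R$ form the chain
\[
R=\fp^0\supsetneq\fp\supsetneq\dots\supsetneq\fp^\ell=0.
\]
Put $G=\GL_2(R)$ and $B=\B(R)$, and write $g^\top$ for the transpose of $g$. Representations are complex and finite-dimensional, and a \emph{character} is a homomorphism to $\mathbb C^\times$. If $\theta$ is a character of a subgroup $H\leq G$ and $V$ is a representation of $G$, we set
\[
V^\theta=\{v\in V \mid hv=\theta(h)v \text{ for all } h\in H\}.
\]

\subsection{Transposition and conjugacy}
The first fact comes from the familiar decomposition of a $2\times2$ matrix into a scalar and a multiple of a cyclic matrix; see \cite{AOPV}.

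\begin{lemma}\label{lem:transpose}
Every $g\in G$ is conjugate in $G$ to $g^\top$.
\end{lemma}

\begin{proof}
Let $g=\mat abcd$. One of $b$, $c$, $d-a$, say $r$, divides the other two. Hence $g=aI+rX$, where $X=\mat{0}{*}{*}{*}$ has an entry equal to $1$. Since $X$ is not scalar modulo $\fp$, there is $v\in R^2$ such that $v$ and $Xv$ are independent modulo $\fp$. They form a basis of $R^2$, in which $X$ has the matrix $\mat{0}{-\det X}{1}{\operatorname{tr}X}$ by the Cayley--Hamilton theorem. For the same reason $X^\top$ is conjugate to this matrix. So $X$ is conjugate to $X^\top$, and $g$ to $g^\top$.
\end{proof}

\subsection{The Gelfand--Kazhdan criterion}
Let $\theta$ be a character of a subgroup $H\leq G$. We call a function $f\colon G\to\mathbb C$ \emph{$\theta$-equivariant} if
\begin{equation}\label{eq:equivariant}
f(k^\top g h)=\theta(k)\,\theta(h)\,f(g)\qquad\text{for all } g\in G \text{ and } h,k\in H.
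\end{equation}
The second fact is a finite group form of the criterion of \cite{GK}.

\begin{lemma}\label{lem:GK}
Suppose that $f(g^\top)=f(g)$ for every $\theta$-equivariant function $f$ and every $g\in G$. Then $\dim V^\theta\leq 1$ for every irreducible representation $V$ of $G$.
\end{lemma}

\begin{proof}
Let $G$ act on the dual space $V^*$ by $(g\lambda)(w)=\lambda(g^\top w)$. By Lemma~\ref{lem:transpose}, each $g$ has the same trace on $V^*$ as on $V$, so the two representations are isomorphic. An isomorphism gives a non-degenerate bilinear form on $V$ with
\[
\langle gv,w\rangle=\langle v,g^\top w\rangle\qquad(g\in G,\ v,w\in V).
\]
For $v,w\in V^\theta$, the function $g\mapsto\langle gv,w\rangle$ is $\theta$-equivariant. Therefore
\[
\langle gv,w\rangle=\langle g^\top v,w\rangle=\langle v,gw\rangle\qquad(g\in G).
\]
As $V$ is irreducible, the image of $G$ spans $\mathrm{End}_{\mathbb C}(V)$. Thus $\langle Av,w\rangle=\langle v,Aw\rangle$ for every linear map $A\colon V\to V$. If $v$ and $w$ were linearly independent, we could choose $A$ with $Aw=0$ and $\langle Av,w\rangle\neq0$, which is a contradiction.
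\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $x\in R$ and $z\in R^\times$, put
\[
m(x,z)=\begin{pmatrix}1&x\\0&z\end{pmatrix},\qquad u(x)=m(x,1).
\]
Let $\psi$ be any character of the additive group of $R$, possibly trivial. Let $\fp^t$, with $0\leq t\leq\ell$, be the largest ideal contained in $\ker\psi$. Define the subgroup
\[
H_\psi=\{m(x,z)\mid x\in R,\ z\in R^\times,\ z-1\in\fp^t\}\leq B.
\]
We deduce Theorem~\ref{thm:main} from the following statement, which corresponds to \cite[Theorem~4.1]{GS}.

\begin{thm}\label{thm:eigenvectors}
Let $\theta$ be a character of $H_\psi$ such that $\theta(u(x))=\psi(x)$ for all $x\in R$. Then $\dim V^\theta\leq1$ for every irreducible representation $V$ of $G$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:eigenvectors}]
Let $W$ and $V$ be irreducible representations of $B$ and $G$ respectively. Choose $\psi$ so that
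\[
W_\psi=\{w\in W\mid u(x)w=\psi(x)w\text{ for all }x\in R\}
\]
is non-zero. We have $u(x)\,m(0,z)=m(0,z)\,u(xz)$, and $\psi(xz)=\psi(x)$ when $z-1\in\fp^t$. So the diagonal elements of $H_\psi$ preserve $W_\psi$. They commute with one another, and hence have a common eigenvector $w\in W_\psi$. Since $m(x,z)=m(0,z)u(x)$, the group $H_\psi$ acts on $w$ by a character $\theta$ as in Theorem~\ref{thm:eigenvectors}. As $w$ generates $W$, the map $\phi\mapsto\phi(w)$ embeds $\Hom_B(W,V)$ in $V^\theta$, which has dimension at most one.
\end{proof}

From now on, fix $\psi$ and $\theta$ as in Theorem~\ref{thm:eigenvectors}.

\begin{lemma}\label{lem:symmetric}
Let $f$ be a $\theta$-equivariant function and suppose that $f(g)\neq0$. Then the coset $gH_\psi$ contains a symmetric matrix.
\end{lemma}

\begin{proof}
Let $g=\mat abcd$. The matrix $g\,m(x,z)$ is symmetric exactly when
\begin{equation}\label{eq:symmetric}
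ax+bz=c.
\end{equation}
If $a$ is a unit, take $z=1$ and $x=a^{-1}(c-b)$.

Now suppose that $a\in\fp$, so that $b$ and $c$ are units. For every $s\in R$ we have
\begin{equation}\label{eq:identity}
\begin{pmatrix}a&b\\c&d\end{pmatrix}
\begin{pmatrix}1&bs\\0&1-as\end{pmatrix}
=\begin{pmatrix}a&b\\c&d-s\det g\end{pmatrix}
=\begin{pmatrix}1&0\\cs&1-as\end{pmatrix}
\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\end{equation}
In other words, $gh=k^\top g$ for $h=m(bs,1-as)$ and $k=m(cs,1-as)$.

Write $aR+\fp^t=\fp^j$ with $0\leq j\leq t$, and let $s\in\fp^{t-j}$. Then $as\in\fp^t$, so $h$ and $k$ lie in $H_\psi$. By \eqref{eq:equivariant} we get $\theta(h)f(g)=\theta(k)f(g)$, and so $\theta(h)=\theta(k)$. But $h=k\,u((b-c)s)$, which gives
\[
\psi((b-c)s)=1\qquad\text{for all }s\in\fp^{t-j}.
\]
By the definition of $t$, the ideal $(b-c)\fp^{t-j}$ is therefore contained in $\fp^t$. The ideals $\fp^0,\dots,\fp^t$ are distinct, so this forces $b-c\in\fp^j=aR+\fp^t$.

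We may thus write $c-b=ax+y$ with $x\in R$ and $y\in\fp^t$. Then $x$ and $z=1+b^{-1}y$ satisfy \eqref{eq:symmetric}, and $z-1\in\fp^t$. Moreover, $z$ is a unit because $bz=c-ax$ is one. Hence $m(x,z)\in H_\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigenvectors}]
By Lemma~\ref{lem:GK}, it suffices to show that $f(g^\top)=f(g)$ for every $\theta$-equivariant $f$ and every $g\in G$. This is clear if both values are zero. Otherwise, after interchanging $g$ and $g^\top$ if necessary, we may assume that $f(g)\neq0$. Lemma~\ref{lem:symmetric} then provides $h\in H_\psi$ with $gh=h^\top g^\top$, and
\[
\theta(h)f(g)=f(gh)=f(h^\top g^\top)=\theta(h)f(g^\top).\qedhere
\]
\end{proof}

\end{document}
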